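\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\newcommand{\tp}{\tilde{\phi}}

\title{A short proof of Vogan's conjecture over finite fields for $SL_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F$ be a $p$-adic field with residue field $k$. Collacciani parametrized the irreducible representations of $SL_N(k)$ by inertial classes of tame Langlands parameters and characters of their component groups, compatibly with the local Langlands correspondence for $SL_N(F)$. We give a shorter proof of this theorem, starting from the same results on $GL_N$.

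\noindent We let the component group of a parameter act on a representation of $GL_N(F)$, by operators normalized on a single $K$-type. The $p$-adic and the finite packets are both obtained as eigenspaces, and their compatibility becomes an inclusion of eigenspaces.
\end{abstract}

\section*{Introduction}

This note gives a short proof of the theorem of Collacciani \cite{Col} which settles, for $SL_N$, a conjecture of Vogan on Langlands parameters for finite reductive groups.

\medskip

Let $F$ be a $p$-adic field with residue field $k$. A tame Langlands parameter $\phi$ for $SL_N(F)$ determines an $L$-packet $\Pi_\phi$, which is a torsor under the characters of a component group $A_\phi$. Vogan proposed to remember the image of Frobenius only modulo the connected centralizer of inertia. What is left of $\phi$ is its $I_F$-equivalence class $[\phi]$. This class has its own component group $\ov A_\phi$, and there is a natural homomorphism $\iota:A_\phi\to\ov A_\phi$. For $SL_N$ the conjecture, in the form proved in \cite{Col}, has three parts.
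\begin{enumerate}[label=V.\arabic*]
\item\label{V1} The irreducible representations of $SL_N(k)$ map onto the set of classes $[\phi]$.
\item\label{V2} The characters of $\ov A_\phi$ act simply transitively on the fiber $\ov\Pi_\phi$ over $[\phi]$.
\item\label{V3} Each member of $\ov\Pi_\phi$ occurs in the parahoric restriction of exactly one member of $\Pi_\phi$, and with multiplicity one. Once base points are matched, the member labelled $\ov\psi$ occurs in the member labelled $\ov\psi\circ\iota$.
\end{enumerate}

For $GL_N$ the component groups are trivial. The parametrization is then due to Macdonald \cite{Mac} (see also \cite{Aub}), and its compatibility with the local correspondence to Silberger and Zink \cite{SiZ}, who build on Schneider and Zink \cite{ScZ}. More recently, Imai and Vogan \cite{IV} formulated a correspondence for all connected reductive groups over finite fields, and Imai \cite{Ima} constructed it in good characteristic. There the relation with $p$-adic groups is left as a conjecture.

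The proof in \cite{Col} treats the two packets separately and then compares them. The structure of $\Pi_\phi$ is imported from Gelbart--Knapp \cite{GK} and Tadi\'c \cite{Tad}, and an analogue is proved for $\ov\Pi_\phi$. The two are related through a study of twisted Hecke algebra modules, a series of diagrams of stabilizers and their duals, and an equivariance property of parahoric restriction.

\medskip

We obtain both packets from one construction. Lift $\phi$ to $GL_N(\C)$, let $V$ be the corresponding representation of $GL_N(F)$, and let $\ov V\subset V$ be the corresponding representation of $GL_N(k)$. The group $A_\phi$ acts projectively on $V$ by the operators that intertwine $V$ with its twists, and $\ov A_\phi$ acts in the same way on $\ov V$. As $\ov A_\phi$ is cyclic, the second action can be made linear. The key point is that the operators on $V$ preserve $\ov V$. So we may normalize them by
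\[
T_a|_{\ov V}=\ov T_{\iota(a)}\qquad(a\in A_\phi),
\]
and this makes the first action linear too. The members of $\Pi_\phi$ and of $\ov\Pi_\phi$ are the eigenspaces $V_\psi$ and $\ov V_{\ov\psi}$, and the displayed formula says that $\ov V_{\ov\psi}\subset V_{\ov\psi\circ\iota}$. No comparison of two parametrizations remains to be made.

Apart from local class field theory, Schur's lemma and Clifford's semisimplicity theorem, we use only the results on $GL_N$ stated in Section~\ref{GL}, which are also the starting point of \cite{Col}. No theorem on $SL_N$ is quoted. In particular, the depth-zero cases of the theorems of Gelbart--Knapp and Tadi\'c come out of the proof. The lifting theorem of Henniart and the lemma of Bushnell and Kutzko used in \cite{Col} are not needed either.

Several ideas are borrowed. Decomposing a restriction by means of self-twists goes back to \cite[Section 2]{GK}, and the group of twisting operators is studied in \cite{HS,CL}. Such operators are traditionally normalized on a Whittaker functional; reading labels on a lowest $K$-type instead is modelled on Vogan's work on real groups \cite{Vog}. The maps in Lemma~\ref{components} are those of \cite[Section 4]{GK} and \cite[Theorem 4.3]{Col}. The chain of inequalities in Lemma~\ref{rigid} comes from the proof of \cite[Lemma 5.4]{Col}. Our contribution is the normalization on $\ov V$ and the proof that results from it.

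\medskip

Section~\ref{GL} recalls the case of $GL_N$, and Section~\ref{restriction} treats restriction to $SL_N$. Statements \ref{V1}, \ref{V2} and \ref{V3} are Theorems~\ref{surjection}, \ref{fibers} and \ref{main}.

\section*{Notation}

\begin{itemize}
\item $F$ is a finite extension of $\mathbb Q_p$, with ring of integers $\cO$ and residue field $k$ of order $q$. Its Weil, inertia and wild inertia groups are $W_F\supset I_F\supset P_F$. We fix a topological generator $t$ of $I_F/P_F$ and a Frobenius element $Fr$, so that $Fr\,t\,Fr^{-1}=t^q$.

\item All representations and characters are complex and smooth. Characters of $F^*$ and of $W_F$ are identified by class field theory. A tame character $\chi$ induces, by restriction to $\cO^*$, a character $\ov\chi$ of $k^*$. The rule $\ov\chi\mapsto\chi(t)$ is an isomorphism from the characters of $k^*$ to the $(q-1)$-th roots of unity.

\item We put $G=GL_N(F)$, $K=GL_N(\cO)$, $\ov G=GL_N(k)$ and $K^+=\ker(K\to\ov G)$. A prime denotes the subgroup of determinant one. We write $\chi U$ for $U\otimes(\chi\circ\det)$, realized on the space of $U$, and ${}^h\pi$ for $x\mapsto\pi(h^{-1}xh)$.

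\item Representations of $\ov G$ and $\ov G'$ are inflated to $K$ and $K'$ without comment. Parahoric restriction is $\cP V=V^{K^+}$ for $G$, and $\cP\pi=\pi^{K^+\cap G'}$ for $G'$. Thus an irreducible representation $\ov\pi$ of $\ov G'$ has multiplicity $\dim\Hom_{K'}(\ov\pi,\pi)$ in $\cP\pi$.

\item We record a tame Langlands parameter $(\rho,E)$ as the triple $(s,f,E)=(\rho(t),\rho(Fr),E)$. The triples that arise are those in which $s$ has finite order prime to $p$, $f$ is semisimple, $E$ is nilpotent, and
\[
fsf^{-1}=s^q,\qquad \Ad(s)E=E,\qquad \Ad(f)E=\|Fr\|E.
\]
Here $s$ and $f$ lie in $GL_N(\C)$ for $G$, and in $PGL_N(\C)$ for $G'$. The projection $\eta:GL_N(\C)\to PGL_N(\C)$ sends a parameter $\tp$ for $G$ to a parameter $\eta\tp$ for $G'$. The twist of $\tp=(s,f,E)$ by a tame character $\chi$ is $\chi\tp=(\chi(t)s,\chi(Fr)f,E)$.

\item $C(S)$ is the centralizer in $GL_N(\C)$ of a set $S$ of matrices. It is Zariski open in a vector space, hence connected. Therefore $\eta(C(S))$ is the identity component of any closed subgroup of $PGL_N(\C)$ in which it has finite index.
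\end{itemize}

\section{Langlands and Macdonald correspondences for $GL_N$}\label{GL}

This section lists the published results on which the proof depends.

\paragraph{The local Langlands correspondence.}
There is a bijection $\cL$ from the irreducible representations of $G$ to the conjugacy classes of Langlands parameters for $G$, tame or not \cite{HT,Hen}. For every character $\chi$ of $F^*$,
\begin{equation}\label{twistL}
\cL(\chi V)=\chi\cL(V).
\end{equation}
It preserves depth (see \cite{ABPS}). In particular, $\cP V\neq0$ if and only if $\cL(V)$ is tame.

\paragraph{The Macdonald correspondence.}
Two tame parameters for $G$ are \emph{$I_F$-equivalent} if their pairs $(s,E)$ are conjugate. For $z\in\C^*$, let $\lambda_{\tp}(z)$ be the partition giving the Jordan type of $E$ on $\ker(s-z)$. The function $\lambda_{\tp}$ is a complete invariant of the class $[\tp]$.

Macdonald \cite{Mac} constructed a bijection $\cM$ from the irreducible representations of $\ov G$ to these classes, in which the Steinberg representation has regular $E$. We write $\sigma(\tp)=\cM^{-1}[\tp]$. By \cite[Proposition 1.3]{Mac}, for tame $\chi$,
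\begin{equation}\label{twistM}
\sigma(\chi\tp)\cong\ov\chi\,\sigma(\tp).
\end{equation}

\begin{theorem}[{\cite[Proposition 6.2]{ScZ}, \cite[Appendix A]{SiZ}}]\label{head}
Let $V$ be an irreducible representation of $G$ with tame parameter $\tp$.
\begin{enumerate}[label=(\roman*)]
\item The representation $\sigma(\tp)$ occurs in $\cP V$ exactly once.
\item If $\sigma(\tp_1)$ occurs in $\cP V$, then $\lambda_{\tp_1}(z)\trianglerighteq\lambda_{\tp}(z)$ in the dominance order, for all $z\in\C^*$.
\end{enumerate}
\end{theorem}

The copy of $\sigma(\tp)$ inside $V$ is called the \emph{head} of $\cP V$. We denote it by $\ov V$.

\begin{rmk}
The references use partition-valued functions on cuspidal representations. Those of $GL_d(k)$ correspond to the cycles of length $d$ of $z\mapsto z^q$ on $\C^*$, and $\lambda_{\tp}$ is constant on each cycle. With this dictionary, \cite{ScZ} proves (i) and (ii) for the function attached to $V$, and \cite{SiZ} identifies that function with $\lambda_{\tp}$.
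\end{rmk}

\section{Restriction from $GL_N$ to $SL_N$}\label{restriction}

We first prove two lemmas that serve for the finite and the $p$-adic group alike, and then define the $L$-packets. Let $R$ be one of $F$, $\cO$, $k$, and put $H=GL_N(R)$.

\begin{lemma}\label{hom}
If $U_1$ and $U_2$ are representations of $H$ admitting central characters, then
\[
\Hom_{H'}(U_1,U_2)=\bigoplus_{\chi}\Hom_H(U_1,\chi U_2),
\]
where $\chi$ runs over the characters of $R^*$.
\end{lemma}

\begin{proof}
The abelian group $H/H'=R^*$ acts on the left side by $u\mapsto h^{-1}uh$, and the $\chi$-eigenspace is $\Hom_H(U_1,\chi U_2)$. The subgroup $(R^*)^N$ has finite index, and it acts by scalars because it comes from the center of $H$. Hence the action is diagonalizable. The characters that occur are smooth, since $U_1$ and $U_2$ are.
\end{proof}

Now let $R$ be $F$ or $k$, and let $U$ be an irreducible representation of $H$. The group
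\[
X(U)=\{\chi:\chi U\cong U\}
\]
is finite, as comparing central characters gives $\chi^N=1$. For $\chi\in X(U)$, Schur's lemma shows that $\Hom_H(U,\chi U)$ is a line, spanned by an invertible operator on $U$. Each $h\in H$ defines a character $\psi_h:\chi\mapsto\chi(\det h)$ of $X(U)$. The $\psi_h$ form a group that separates the elements of $X(U)$, so they are all of its characters.

\begin{defi}
A \emph{twisting action} on $U$ is a representation $\chi\mapsto T_\chi$ of $X(U)$ on the space $U$ such that $T_\chi\in\Hom_H(U,\chi U)$ for all $\chi$. For a character $\psi$ of $X(U)$, we write $U_\psi$ for the $\psi$-eigenspace.
\end{defi}

\begin{lemma}\label{eigen}
Suppose that $U$ has a twisting action. Then the $U_\psi$ are irreducible and pairwise non-isomorphic representations of $H'$, and $hU_\psi=U_{\psi_h\psi}$ for $h\in H$. Consequently the rule
\begin{equation}\label{action}
\psi_h.\pi={}^h\pi
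\end{equation}
defines a simply transitive action of the characters of $X(U)$ on the constituents of $U|_{H'}$, and $\psi.U_1\cong U_\psi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hom}, the $T_\chi$ form a basis of $\End_{H'}(U)$. So this algebra is $\C[X(U)]=\prod_\psi\C$, and its primitive idempotents are the projections onto the $U_\psi$. The restriction $U|_{H'}$ is semisimple by Clifford's theorem, because $H'$ and the center generate a normal subgroup of finite index. The first assertion follows. The others follow from $T_\chi h=\chi(\det h)\,hT_\chi$ and $hU_\psi\cong{}^hU_\psi$.
\end{proof}

Note that the action \eqref{action} does not depend on the choice of $T$.

\begin{lemma}\label{lift}
Every tame parameter $\phi$ for $G'$ equals $\eta\tp$ for a tame parameter $\tp$ for $G$. This lift is unique up to twisting by a tame character.
\end{lemma}

\begin{proof}
Lift the first two entries of $\phi$ to $s,f\in GL_N(\C)$. These are semisimple, and $fsf^{-1}=cs^q$ for a scalar $c$. Multiplying $s$ by a $(q-1)$-th root of $c$, we obtain $fsf^{-1}=s^q$. Then $z\mapsto z^q$ permutes the eigenvalues of $s$, so $s$ has finite order prime to $p$. The conditions on $E$ involve only the adjoint action, so they still hold. Finally, the ratio of two lifts is a homomorphism $W_F/P_F\to\C^*$.
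\end{proof}

By definition \cite{GK}, the \emph{$L$-packet} $\Pi_\phi$ is the set of irreducible constituents of $\cL^{-1}(\tp)|_{G'}$. By Lemma~\ref{lift} and \eqref{twistL}, it does not depend on the lift.

\section{The Macdonald--Vogan map for $SL_N(k)$}

In this section we compare $I_F$-equivalence for $G$ and for $G'$, and deduce \ref{V1}.

\begin{defi}
Let $\phi_i=(s_i,f_i,E_i)$, $i=1,2$, be tame parameters for $G'$. Let $Z_i^0$ be the identity component of the centralizer of $s_i$ in $PGL_N(\C)$. An \emph{$I_F$-equivalence} from $\phi_1$ to $\phi_2$ is an element $g\in PGL_N(\C)$ such that
\[
gs_1g^{-1}=s_2,\qquad \Ad(g)E_1=E_2,\qquad g(f_1Z_1^0)g^{-1}=f_2Z_2^0.
\]
The class of $\phi$ for the resulting relation is written $[\phi]$.
\end{defi}

Let $A_\phi$ be the component group of the centralizer of $\phi$, and $\ov A_\phi$ that of the group of $I_F$-equivalences from $\phi$ to itself. The inclusion of these groups induces $\iota:A_\phi\to\ov A_\phi$.

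\begin{lemma}\label{transport}
Let $\tp_i=(s_i,f_i,E_i)$, $i=1,2$, be tame parameters for $G$, and let $g\in GL_N(\C)$. Then $\eta(g)$ is an $I_F$-equivalence from $\eta\tp_1$ to $\eta\tp_2$ if and only if
\[
\Ad(g)(s_1,E_1)=(zs_2,E_2)\quad\text{for some $z$ with } z^{q-1}=1.
\]
\end{lemma}

\begin{proof}
Conjugating $\tp_1$, we may assume $g=1$. The first two conditions of the definition say that $E_1=E_2$ and $s_1=zs_2$ for a scalar $z$. Assume this. An element of $GL_N(\C)$ can conjugate $s_1$ to $ws_1$ only if $w^N=1$, so $Z_1^0=Z_2^0=\eta(C(s_1))$. The third condition therefore says that $c=f_2^{-1}f_1$ commutes with $s_1$. But
\[
cs_1c^{-1}=f_2^{-1}s_1^qf_2=z^qs_2=z^{q-1}s_1.\qedhere
\]
\end{proof}

\begin{theorem}\label{surjection}
There is a unique map $\cM'$ from the irreducible representations of $\ov G'$ to the classes $[\phi]$ that sends every constituent of $\sigma(\tp)|_{\ov G'}$ to $[\eta\tp]$. It is surjective. Its fiber $\ov\Pi_\phi$ over $[\phi]$ is the set of constituents of $\sigma(\tp)|_{\ov G'}$, for any lift $\tp$ of $\phi$.
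\end{theorem}

\begin{proof}
By Lemma~\ref{hom}, $\sigma(\tp_1)$ and $\sigma(\tp_2)$ have a common constituent on $\ov G'$ exactly when they are twists of each other, and then they have the same constituents. By \eqref{twistM} and Lemma~\ref{transport}, they are twists of each other exactly when $[\eta\tp_1]=[\eta\tp_2]$. It remains to note that every irreducible representation of $\ov G'$ occurs in some $\sigma(\tp)$, by Frobenius reciprocity, and that every $\phi$ has a lift.
\end{proof}

\section{The fibers of $\cM'$}

This section proves \ref{V2}. From now on we fix a tame parameter $\phi$ for $G'$ and a lift $\tp=(s,f,E)$. We put $V=\cL^{-1}(\tp)$, and $\ov V\subset V$ is the head.

\begin{lemma}\label{components}
There are canonical isomorphisms $A_\phi\cong X(V)$ and $\ov A_\phi\cong X(\ov V)$, under which $\iota$ becomes $\chi\mapsto\ov\chi$.
\end{lemma}

\begin{proof}
An element $\eta(g)$ centralizes $\phi$ if and only if $\Ad(g)\tp=\chi\tp$ for a tame character $\chi$. The map $\eta(g)\mapsto\chi$ is a homomorphism with kernel $\eta(C(s,f,E))$. Its image is $X(V)$, by \eqref{twistL} and because $\chi\tp$ is tame only if $\chi$ is.

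By Lemma~\ref{transport}, $\eta(g)$ is an $I_F$-equivalence from $\phi$ to itself if and only if $\Ad(g)(s,E)=(\chi(t)s,E)$ for a tame character $\chi$. The map $\eta(g)\mapsto\ov\chi$ is a homomorphism with kernel $\eta(C(s,E))$. Its image is $X(\ov V)$, by \eqref{twistM}.

Both images are finite, so the two kernels are the identity components. The formulas show that neither map depends on the lift, and that $\iota$ is as stated.
\end{proof}

We use these isomorphisms as identifications.

\begin{theorem}\label{fibers}
The group $\ov A_\phi$ is finite cyclic, and $\ov V$ has a twisting action. The restriction $\ov V|_{\ov G'}$ is the direct sum of the members of $\ov\Pi_\phi$, and the characters of $\ov A_\phi$ act simply transitively on $\ov\Pi_\phi$ by \eqref{action}.
\end{theorem}

\begin{proof}
The group $X(\ov V)$ consists of characters of $k^*$, so it is cyclic. Let $\theta$ be a generator, of order $d$, and take a nonzero $S\in\Hom_{\ov G}(\ov V,\theta\ov V)$. By Schur's lemma $S^d$ is a nonzero scalar, and after rescaling $S$ we have $S^d=1$. Then $\theta^j\mapsto S^j$ is a twisting action. Apply Lemma~\ref{eigen} and Theorem~\ref{surjection}.
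\end{proof}

\section{Compatibility of the two parametrizations}

The aim of this section is Theorem~\ref{main}. We first show that the head is still isolated in $V$ after restriction to $K'$.

\begin{lemma}\label{rigid}
Every $K'$-homomorphism $u:\ov V\to V$ has its image in $\ov V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hom} with $R=\cO$, we may assume that $u$ is a nonzero element of $\Hom_K(\ov V,\chi V)$ for a character $\chi$ of $\cO^*$. Extend $\chi$ to $F^*$. Then $\chi V$ has nonzero $K^+$-fixed vectors, so $\chi\tp$ is tame, and hence $\chi$ is tame.

Thus $u(\ov V)$ is a subrepresentation of $\cP V$ isomorphic to $\ov\chi^{-1}\ov V\cong\sigma(\chi^{-1}\tp)$. With $\zeta=\chi(t)$ we have $\lambda_{\chi^{-1}\tp}(z)=\lambda_{\tp}(\zeta z)$. Theorem~\ref{head}(ii) gives, for every $z$,
\[
\lambda_{\tp}(z)\trianglelefteq\lambda_{\tp}(\zeta z)\trianglelefteq\dots\trianglelefteq\lambda_{\tp}(\zeta^{q-1}z)=\lambda_{\tp}(z).
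\]
So $[\chi^{-1}\tp]=[\tp]$, that is, $u(\ov V)\cong\ov V$. By Theorem~\ref{head}(i), $u(\ov V)=\ov V$.
\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}[label=(\roman*)]
\item The restriction $V|_{G'}$ is multiplicity free, and the characters of $A_\phi$ act simply transitively on $\Pi_\phi$ by \eqref{action}.
\item For every $\ov\pi\in\ov\Pi_\phi$ there is a unique $\pi\in\Pi_\phi$ such that $\ov\pi$ occurs in $\cP\pi$. For all characters $\ov\psi$ of $\ov A_\phi$ and $\psi$ of $A_\phi$,
\[
\dim\Hom_{\ov G'}\bigl(\ov\psi.\ov\pi,\ \cP(\psi.\pi)\bigr)=
\begin{cases}1&\text{if }\ov\psi\circ\iota=\psi,\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take a twisting action $\ov T$ on $\ov V$. After multiplying it by a character of $\ov A_\phi$, we may assume that $\ov\pi\cong\ov V_1$.

Let $\chi\in X(V)$. A nonzero element of the line $\Hom_G(V,\chi V)$ is invertible and commutes with $K'$. By Lemma~\ref{rigid} it preserves $\ov V$, so it restricts to a nonzero element of the line $\Hom_{\ov G}(\ov V,\ov\chi\ov V)$. Hence there is a unique $T_\chi\in\Hom_G(V,\chi V)$ with
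\begin{equation}\label{normalization}
T_\chi|_{\ov V}=\ov T_{\ov\chi}.
\end{equation}
Uniqueness forces $T_{\chi_1}T_{\chi_2}=T_{\chi_1\chi_2}$. So $T$ is a twisting action on $V$, and Lemma~\ref{eigen} gives (i).

Put $\pi=V_1$, so that $\psi.\pi\cong V_\psi$ and $\ov\psi.\ov\pi\cong\ov V_{\ov\psi}$. By \eqref{normalization},
\begin{equation}\label{intersection}
\ov V\cap V_\psi=\bigoplus_{\ov\psi\circ\iota=\psi}\ov V_{\ov\psi}.
\end{equation}
Since $\ov V_{\ov\psi}$ is a direct summand of $\ov V|_{K'}$, Lemma~\ref{rigid} gives
\[
\Hom_{K'}(\ov V_{\ov\psi},V_\psi)=\Hom_{K'}(\ov V_{\ov\psi},\ov V\cap V_\psi).
\]
The $\ov V_{\ov\psi}$ are irreducible and pairwise non-isomorphic, so \eqref{intersection} yields the formula in (ii). The case $\ov\psi=1$ of the formula shows that $\pi$ is unique.
\end{proof}

The two compatibility theorems of \cite{Col} (Theorems 5.5 and 5.15 there) are phrased in terms of heads for $SL_N$. The head for the whole packet is $\ov V|_{\ov G'}$. The head of $\cP(\psi.\pi)$ is the sum of the $\ov\psi.\ov\pi$ with $\ov\psi\circ\iota=\psi$, which by \eqref{intersection} is simply $\ov V\cap V_\psi$. In this language, Theorems~\ref{fibers} and \ref{main} read as follows.

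\begin{cor}
The head for the packet $\Pi_\phi$ is the direct sum of the members of the fiber of $\cM'$ over $[\phi]$, and each of them occurs once in $\bigoplus_{\pi'\in\Pi_\phi}\cP\pi'$. Each constituent of the head of $\cP(\psi.\pi)$ occurs once in $\cP(\psi.\pi)$, and no other member of the fiber occurs there.\qed
\end{cor}

\begin{rmk}
Any other maximal compact subgroup of $G'$ has the form $hK'h^{-1}$ with $h\in G$. Identify its reductive quotient with $\ov G'$ through conjugation by $h$. Applying $h$ to the subspaces in the proof, and using $hV_\psi=V_{\psi_h\psi}$, we see that Theorem~\ref{main} holds for this subgroup with $\pi$ replaced by ${}^h\pi$.
\end{rmk}

\end{document}
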